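\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\e}{\varepsilon}
\newcommand{\sv}{\mathsf v}
\newcommand{\NT}{\mathsf N_T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\mX}{|m_{\mathcal X_\sv}|}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
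\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Jordan and Cartan spectra without mixing]{Jordan and Cartan spectra of Anosov subgroups without mixing or coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow and Oh counted the Jordan projections, with holonomies, and the Cartan projections of a Zariski dense Anosov subgroup in tubes, and deduced correlation theorems for length and displacement spectra. We give a short proof of these results which uses neither local mixing nor symbolic dynamics. A partition of unity on the limit set defines a quasi-compact operator, and the Poincar\'e series is invariant under this operator up to a series with a larger domain of convergence. One Fourier inversion then gives both counts.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mathsf d)$ be a rank one symmetric space of noncompact type, $o\in X$, and $G=\operatorname{Isom}^+(X)$ the identity component of its isometry group. For a non-elementary convex cocompact subgroup $\Ga<G$ with critical exponent $\delta_\Ga$, the number of conjugacy classes with translation length $\ell_\ga\le T$ is asymptotic to $e^{\delta_\Ga T}/(\delta_\Ga T)$, and the number of elements with $\mathsf d(\ga o,o)\le T$ is asymptotic to a multiple of $e^{\delta_\Ga T}$ (\cite{Mar04}, \cite{Rob03}). Each nontrivial class also has a holonomy $m(\ga)$, defined up to conjugacy in the stabilizer $M$ of a unit tangent vector. The holonomies equidistribute when $\Ga$ is Zariski dense \cite{MMO14}. Chow and Oh \cite{CO} found higher rank counterparts of these statements, and the purpose of this paper is to prove them more simply.

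Throughout, as in \cite{CO}, $\Ga$ is torsion-free. We write $[\Ga]$ for its set of nontrivial conjugacy classes and $\vol_M$ for the Haar probability measure on $M$. The notation $f\sim cg$ means $f/g\to c$ as $T\to\infty$.

\subsection*{Correlations of spectra}
Let $\rho=(\rho_1,\dots,\rho_d)$ be a tuple of faithful Zariski dense convex cocompact representations of a finitely generated group $\Ga$ into $G$. Let $\cL_\rho\subset\R^d$ be the closed cone generated by the vectors $(\ell_{\rho_i(\ga)})_i$.

\begin{theorem}[{\cite[Theorem 1.1]{CO}}]\label{corr}
For $\sv=(v_i)\in\inte\cL_\rho$ there are $\delta_\rho(\sv)>0$ and $c'>0$ with the following property. For any $\e_1,\dots,\e_d>0$ there is $c>0$ such that, for all conjugation-invariant Borel sets $\Theta_i\subset M$ with null boundaries,
\begin{multline*}
\#\{[\ga]\in[\Ga]:\ell_{\rho_i(\ga)}-v_iT\in[0,\e_i],\ m(\rho_i(\ga))\in\Theta_i\text{ for all }i\}\\
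\sim c\,\frac{e^{\delta_\rho(\sv)T}}{T^{(d+1)/2}}\prod_i\vol_M(\Theta_i)
\end{multline*}
and
\[
\#\{\ga\in\Ga:\mathsf d(\rho_i(\ga)o,o)-v_iT\in[0,\e_i]\text{ for all }i\}\sim cc'\,\frac{e^{\delta_\rho(\sv)T}}{T^{(d-1)/2}}.
\]
Moreover $\delta_\rho(\sv)\le\min_i\delta_{\rho_i(\Ga)}v_i$, and $\delta_\rho(\sv)<\frac1d\sum_i\delta_{\rho_i(\Ga)}v_i$ if $d\ge2$.
\end{theorem}

\subsection*{Jordan and Cartan projections in tubes}
Now let $G$ be any connected semisimple real algebraic group, of real rank $r$, with minimal parabolic subgroup $P=MAN$ and positive chamber $\fa^+\subset\fa=\log A$. Let $\mu,\lambda:G\to\fa^+$ be the Cartan and Jordan projections. A finitely generated subgroup $\Ga<G$, with word length $|\cdot|$, is \emph{Anosov} if there are $c_0,C>0$ such that
\begin{equation}\label{anosov}
\alpha(\mu(\ga))\ge c_0|\ga|-C\quad\text{for all $\ga\in\Ga$ and all simple roots $\alpha$.}
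\end{equation}
Let $\Ga$ be Anosov and Zariski dense. Each $\ga\ne e$ is conjugate to $e^{\lambda(\ga)}m(\ga)$ for a unique conjugacy class $[m(\ga)]\subset M$. These classes generate a closed subgroup $M_\Ga$ of finite index in $M$. The limit cone $\cL$ is the closed cone generated by $\lambda(\Ga)$. The growth indicator $\psi_\Ga(w)$ is $\|w\|$ times the infimum, over open cones $\mathcal C\ni w$, of the abscissa of convergence of $\sum_{\mu(\ga)\in\mathcal C}e^{-s\|\mu(\ga)\|}$. Here $\|\cdot\|$ is a Euclidean norm on $\fa$.

A \emph{tube} with direction a unit vector $\sv$ is the intersection of $\fa^+$ with the closed $\e$-neighborhood of an affine line parallel to $\sv$, for some $\e>0$. For $\sv\in\inte\cL$, let $\mX$ be the mass of the Bowen--Margulis--Sullivan measure defined in \eqref{bms}. The main theorem of Chow and Oh is the following.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{CO}}]\label{tubes}
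Let $\T$ be a tube with direction $\sv\in\inte\cL$ and put $\delta=\psi_\Ga(\sv)$. There is $c_\T>0$ such that
\[
\#\{\ga\in\Ga:\mu(\ga)\in\T,\ \|\mu(\ga)\|\le T\}\sim c_\T\frac{e^{\delta T}}{T^{(r-1)/2}}
\]
and, for every conjugation-invariant Borel set $\Theta\subset M$ with null boundary,
\begin{multline*}
\#\{[\ga]\in[\Ga]:\lambda(\ga)\in\T,\ \|\lambda(\ga)\|\le T,\ m(\ga)\in\Theta\}\\
\sim c_\T\,\frac{\mX}{\delta}\,\frac{\vol_M(\Theta\cap M_\Ga)}{\vol_M(M_\Ga)}\,\frac{e^{\delta T}}{T^{(r+1)/2}}.
\end{multline*}
\end{theorem}

Both theorems will follow from a local statement. A linear form $\psi\in\fa^*$ is \emph{tangent at $\sv$} if $\psi\ge\psi_\Ga$ and $\psi(\sv)=\psi_\Ga(\sv)$. Integrals over $M_\Ga$ refer to its Haar probability measure.

\begin{theorem}\label{local}
Let $\psi$ be tangent at $\sv\in\inte\cL$. Put $\delta=\psi_\Ga(\sv)$ and $\NT=e^{\delta T}T^{(1-r)/2}$. There is $\kappa>0$ such that, for all $\chi\in C_c(\fa)$ and all continuous class functions $\varphi$ on $M$,
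\begin{align}
\frac1\NT\sum_{\ga\in\Ga}\chi(\mu(\ga)-T\sv)&\to\kappa\int_\fa\chi e^{\psi},\label{locC}\\
\frac T\NT\sum_{[\ga]\in[\Ga]}\chi(\lambda(\ga)-T\sv)\varphi(m(\ga))&\to\kappa\frac{\mX}{\delta}\int_\fa\chi e^{\psi}\int_{M_\Ga}\varphi.\label{locJ}
\end{align}
\end{theorem}

\begin{remark}
Our statement differs from that of \cite{CO} in one normalization. For $\Theta=M$, the ratio of the two counts in Theorem \ref{tubes} is asymptotic to $\delta T/\mX$, whereas \cite[Theorem 1.5 and Corollary 1.7]{CO} give $[M:M_\Ga]T/\mX$. Two checks show that the change is needed. Rescaling the norm rescales $T$, but changes neither $\delta T$ nor $\mX$. Also, for a Zariski dense joining of two nearby Schottky representations into $\mathrm{SL}_2(\R)$, passing to $\mathrm{PSL}_2(\R)^2$ changes the index from $2$ to $1$, but changes neither the counts nor $\mX$.
\end{remark}

\begin{remark}
\begin{enumerate}
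\item The proof in \cite{CO} starts from the local mixing theorem of Chow--Sarkar \cite{CS23}, which rests on Markov sections and thermodynamic formalism, and from its transfer to the Haar measure by Edwards--Lee--Oh (see \cite{ELO23}). Wavefront estimates, flow boxes and a closing lemma give the Jordan count. A separate argument gives the Cartan count.
\item Edwards--Lee--Oh \cite{ELO26} recently deduced local limit theorems of the form \eqref{locC} and Theorem \ref{joint}(1), for transverse groups, from a local mixing hypothesis. Guedes Bonthonneau--Lefeuvre--Weich \cite{GLW26} continue Poincar\'e series of Anosov subgroups meromorphically to the whole space by microlocal analysis. The continuation we need is only local, and it is elementary.
\item Correlations of length spectra were first counted by Schwartz--Sharp \cite{SS93}, for pairs of closed hyperbolic surfaces. The bounds on $\delta_\rho(\sv)$ are due to Kim--Minsky--Oh \cite{KMO}; we rederive them.
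\end{enumerate}
\end{remark}

\subsection*{On the proofs}
The group $G$ acts on $K=G/AN$, with Iwasawa cocycle $\sigma$. For a point $y\in K$ over the limit set and $z\in\fa^*_{\mathbb C}$, consider the functional
\[
\cP_z(f)=\sum_{\ga\in\Ga}\phi(\ga^{-1})e^{-(\psi+z)(\sigma(\ga,y))}f(\ga\cdot y),
\]
where $\phi$ is a Lipschitz cutoff on the Gromov compactification of $\Ga$. Without $\phi$ it would formally be a conformal measure. Replacing $\ga$ by $g\ga$ changes $\phi(\ga^{-1})$ by an exponentially small amount. So for \emph{any} finite partition of unity $(p_g)$ indexed by elements of $\Ga$, the operator
\[
L_zf(y)=\sum_gp_g(g\cdot y)e^{-(\psi+z)(\sigma(g,y))}f(g\cdot y)
\]
has the property that $\cP_z\circ(1-L_z)$ converges beyond the critical exponent.

The operator therefore does not have to enumerate $\Ga$, as a coding would, and we may choose $(p_g)$ for convenience. Most of the weight goes to long contracting elements, which makes $L_z$ quasi-compact. A little weight goes to every generator, which makes irreducibility and non-degeneracy of the variance immediate. Fourier inversion then gives the distribution of $(\ga\cdot y,\ga^{-1},\sigma(\ga,y))$. The quantities $\mu(\ga)$, $\lambda(\ga)$ and $m(\ga)$ are asymptotically continuous functions of this triple.

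The other ideas are borrowed. Covering the limit set by regions of expansion goes back to Sullivan \cite{Sul85}. The study of twisted operators follows the pattern familiar from subshifts and from random walks \cite{BQ16}. The Fourier inversion is that of multidimensional renewal theory (\cite{Lal87}, \cite{Bab88}, \cite{BL98}), which also underlies \cite{CS23}. Passing from elements to conjugacy classes through pairs of fixed points is Roblin's method \cite{Rob03}, used in higher rank by Sambarino \cite{Sam14}.

Besides textbook facts, we quote the boundary theory of Anosov subgroups and general theorems of Benoist, Quint and Guivarc'h--Raugi on Zariski dense subgroups. These are stated in Section \ref{sec:pre}. No mixing, equidistribution or local limit theorem is assumed.

\subsection*{Organization}
\begin{itemize}
\item Section \ref{sec:pre} collects the background and two geometric lemmas.
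\item Section \ref{sec:op} constructs $L_z$ and studies its eigenvalue $1$.
\item Section \ref{sec:poin} continues $\cP_z$ and proves equidistribution of an orbit.
\item Section \ref{sec:count} proves Theorems \ref{local} and \ref{tubes}.
\item Section \ref{sec:corr} proves Theorem \ref{corr}.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

Let $G=KAN$ be the Iwasawa decomposition, $\check N$ the horospherical subgroup opposite to $N$, and $\cF=G/P=K/M$. Give $K$ a bi-invariant Riemannian metric and $\cF$ the quotient metric, both denoted by $d$. Let $w_0\in K$ represent the longest Weyl element. Put $\iota=-\Ad_{w_0}|_\fa$, $g^+=gP$ and $g^-=gw_0P$, so that $\mu(g^{-1})=\iota\mu(g)$. The pairs of the form $(g^+,g^-)$ are said to be in general position.

For $g\in G$ and $x\in K$, define $g\cdot x\in K$ and $\sigma(g,x)\in\fa$ by
\[
gx\in(g\cdot x)e^{\sigma(g,x)}N.
\]
This action commutes with right multiplication by $M$, and $\sigma$ is a cocycle which depends on $x$ only through $x^+$. If $g$ is loxodromic with attracting flag $x^+$, then
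\begin{equation}\label{fixed}
\sigma(g,x)=\lambda(g)\quad\text{and}\quad x^{-1}(g\cdot x)\in[m(g)].
\end{equation}

The Gromov product is $\cG(g^+,g^-)=\sigma(g,e^+)+\iota\sigma(g,e^-)$. If $x,l\in K$ and $(x^+,l^-)$ is in general position, then
\begin{equation}\label{bruhat}
l^{-1}x\in\check n\,m(l,x)\,e^{-\cG(x^+,l^-)}N
\end{equation}
with $\check n\in\check N$ and $m(l,x)\in M$ depending continuously on $(l,x)$. (To identify the $A$-component, take $g=l\check n$.) The element
\[
m_\eta(y,x)=m(l,y)^{-1}m(l,x)
\]
depends on $l$ only through $\eta=l^-$, and $m_\eta(y,xm)=m_\eta(y,x)m$ for $m\in M$.

\subsection*{Anosov subgroups}
From now on $\Ga$ is Zariski dense and Anosov. Its limit set $\La$ is the unique $\Ga$-minimal subset of $\cF$, and $\cL$ is convex with nonempty interior \cite{Ben97}. By \cite{KLP17}, \cite{GGKW17} and \cite{BPS19}, $\Ga$ is a non-elementary hyperbolic group whose boundary is equivariantly homeomorphic to $\La$. Under this identification:
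\begin{itemize}
\item distinct points of $\La$ are in general position;
\item if $\ga_j\in k_je^{\mu(\ga_j)}K$, with $k_j\in K$, converges to $\xi\in\La$ in the compactification $\overline\Ga=\Ga\cup\La$, then $k_j^+\to\xi$;
\item each $\ga\ne e$ is loxodromic, and its attracting and repelling flags are its attracting and repelling points in $\La$.
\end{itemize}
For $\ga\in\Ga-\{e\}$, the symbols $\ga^\pm$ will always denote these fixed points. Let $\La^{(2)}$ be the set of pairs of distinct points of $\La$.

We use some standard facts on hyperbolic groups (see \cite{CDP90}). Centralizers of nontrivial elements are cyclic. After decreasing $c_0$, the topology of $\overline\Ga$ is given by a metric $d_\Ga$ with
\begin{equation}\label{floyd}
d_\Ga(\ga,\ga g)\le C_ge^{-c_0|\ga|}\quad\text{for all }\ga,g\in\Ga.
\end{equation}
There is $\e_0>0$ such that the two ends of any geodesic ray or line passing through $e$ are more than $\e_0$ apart. Finally, the convergence property of the action on $\overline\Ga$ gives
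\begin{equation}\label{near}
d_\Ga(\ga,\ga^+)\to0\quad\text{and}\quad d_\Ga(\ga^{-1},\ga^-)\to0\quad\text{as }\ga\to\infty.
\end{equation}

Write $Dg(\xi)$ for the derivative of $g:\cF\to\cF$ at $\xi$.

\begin{lemma}\label{geo}
Suppose that $\ga_j\to\xi\in\La$ and $\ga_j^{-1}\to\eta\in\La$. Let $x_j\to x$ in $K$ and $y\in K$, where $x^+,y^+\in\La-\{\eta\}$. Then
\begin{enumerate}
\item $\ga_jx_j^+\to\xi$ and $\|D\ga_j(x_j^+)\|=O(e^{-c_0|\ga_j|})$;
\item $\mu(\ga_j)-\sigma(\ga_j,x_j)\to\cG(x^+,\eta)$;
\item $(\ga_j\cdot y)^{-1}(\ga_j\cdot x_j)\to m_\eta(y,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ga_j=k_je^{\mu_j}l_j^{-1}$ with $\mu_j=\mu(\ga_j)$. We may assume that $k_j\to k$ and $l_j\to l$ in $K$, so $k^+=\xi$ and $l^-=\eta$. By \eqref{bruhat}, for large $j$,
\[
\ga_jx_j\in k_j(e^{\mu_j}\check n_je^{-\mu_j})\,m(l_j,x_j)\,e^{\mu_j-\cG(x_j^+,l_j^-)}N
\]
with $\check n_j$ bounded. By \eqref{anosov}, $\Ad e^{\mu_j}$ has norm $O(e^{-c_0|\ga_j|})$ on $\log\check N$. This map is the action of $e^{\mu_j}$ in the chart $\check Ne^+$ of $\cF$, which gives (1). The factor in parentheses tends to $e$, so (2) holds and $\ga_j\cdot x_j\to k\,m(l,x)$. Likewise $\ga_j\cdot y\to k\,m(l,y)$, which gives (3).
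\end{proof}

By compactness, for each $\e>0$ we have, uniformly in $\ga\in\Ga$ and $\xi\in\La$ with $d_\Ga(\xi,\ga^{-1})\ge\e$,
\begin{equation}\label{unif}
\sigma(\ga,\xi)=\mu(\ga)+O(1)\quad\text{and}\quad\|D\ga(\xi)\|=O(e^{-c_0|\ga|}).
\end{equation}

\subsection*{Conformal measures and the holonomy group}
The next two results do not depend on the Anosov property.

\begin{theorem}[Quint \cite{Qui02a}, \cite{Qui02b}]\label{quint}
\begin{enumerate}
\item The function $\psi_\Ga$ is concave and $\iota$-invariant, and it is positive on $\inte\cL$.
\item For $\psi\in\fa^*$, the series $\sum_\ga e^{-\psi(\mu(\ga))}$ converges if $\psi>\psi_\Ga$ on $\fa^+-\{0\}$. If it converges, then $\psi\ge\psi_\Ga$.
\item If $\psi$ is tangent at a vector of $\inte\cL$, there is a probability measure $\nu$ on $\La$ such that, for all $g\in\Ga$ and all continuous $f$,
\begin{equation}\label{conf}
\int f(g\xi)e^{-\psi(\sigma(g,\xi))}\,d\nu(\xi)=\int f\,d\nu.
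\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[{Guivarc'h--Raugi \cite[Theorems 2 and 1.9]{GR07}; see \cite[Section 3]{LO}}]\label{GR}
The group $M_\Ga$ contains the identity component $M^\circ$. There is a compact $\Ga$-minimal set $Y\subset K$ which projects onto $\La$, each fiber being one $M_\Ga$-orbit. The elements $e^{\lambda(\ga)}m$, with $\ga\in\Ga$ loxodromic and $m\in[m(\ga)]$, generate a dense subgroup of $AM_\Ga$.
\end{theorem}

Since $M$ is the product of $M^\circ$ and a central subgroup \cite[Theorem 7.53]{Kna02}, each $[m(\ga)]$ is a single conjugacy class of $M_\Ga$.

Fix $\sv\in\inte\cL$ and a form $\psi$ tangent at $\sv$, which exists by concavity. Put $\delta=\psi(\sv)>0$. Choose $\nu$ for $\psi$ and $\nu_\iota$ for $\psi\circ\iota$ as in Theorem \ref{quint}(3). We regard functions on $\La$ as functions on $Y$, and we also write $\nu$ for the $M_\Ga$-invariant lift of $\nu$ to $Y$. The lift satisfies \eqref{conf}, and it has full support by minimality.

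Fix also $\ell\in\fa^*$, positive on $\fa^+-\{0\}$, with $\ell(\sv)=1$. Theorem \ref{quint}(2) applies to $\psi+s\ell$ for all $s>0$, and $\ell(\mu(\ga))=O(|\ga|)$. Hence
\begin{equation}\label{conv}
\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))-\e|\ga|}<\infty\quad\text{for every }\e>0.
\end{equation}

\subsection*{The Bowen--Margulis--Sullivan measure}
Let $\Ga$ act on $\La^{(2)}\times\R$ by $g(\xi,\eta,t)=(g\xi,g\eta,t+\psi(\sigma(g,\xi)))$. Since $\cG(g\xi,g\eta)-\cG(\xi,\eta)=\sigma(g,\xi)+\iota\sigma(g,\eta)$, the measure
\begin{equation}\label{bms}
e^{\psi(\cG(\xi,\eta))}\,d\nu(\xi)\,d\nu_\iota(\eta)\,dt
\end{equation}
is invariant. By the next lemma it induces a finite measure $m_{\mathcal X_\sv}$ on the quotient $\mathcal X_\sv$. The lemma is known (see \cite[Theorem 4.15]{CS23}); we include a direct proof.

\begin{lemma}\label{proper}
We have $\psi(\mu(\ga))\to+\infty$ as $\ga\to\infty$, and the action on $\La^{(2)}\times\R$ is proper and cocompact.
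\end{lemma}

\begin{proof}
Let $\ga_j\to a\in\La$ and $\ga_j^{-1}\to b$. Take two disjoint compact subsets of $\La-\{b\}$ of positive measure. Along a subsequence one of them, say $U$, satisfies $a\notin\ga_jU$. As $\ga_jU$ shrinks to $a$, we get $\nu(\ga_jU)\to0$. But $\nu(\ga_jU)\asymp e^{-\psi(\mu(\ga_j))}$ by \eqref{unif} and \eqref{conf}. This proves the first claim. By \eqref{unif}, $\psi(\sigma(\ga_j,\xi_j))\to+\infty$ whenever $\xi_j\in\La$ stays away from $\ga_j^{-1}$.

Suppose that $(\xi_j,\eta_j)$ and $(\ga_j\xi_j,\ga_j\eta_j)$ both converge in $\La^{(2)}$. If $\lim\xi_j\ne b$, then $\psi(\sigma(\ga_j,\xi_j))\to+\infty$. Otherwise $\ga_j\eta_j\to a$, so $\lim\ga_j\xi_j\ne a$ and $\psi(\sigma(\ga_j,\xi_j))=-\psi(\sigma(\ga_j^{-1},\ga_j\xi_j))\to-\infty$. Thus the action is proper.

Given $(\xi,\eta,t)$, take a geodesic $(g_n)_{n\in\mathbb Z}$ from $\eta$ to $\xi$; after a translation, $g_0=e$. The pairs $g_n^{-1}(\xi,\eta)$ lie in the compact set $\{d_\Ga\ge\e_0\}$. The last coordinate of $g_n^{-1}(\xi,\eta,t)$ is
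\[
t_n=t+\psi(\sigma(g_n^{-1},\xi))=t-\psi(\sigma(g_n,g_n^{-1}\xi)).
\]
It has uniformly bounded increments and tends to $\mp\infty$ as $n\to\pm\infty$. So some $t_n$ lies in a fixed bounded interval.
\end{proof}

\section{An averaging operator on the limit set}\label{sec:op}

\begin{lemma}\label{pou}
The series $\sum_\ga e^{-\psi(\mu(\ga))}$ diverges. Moreover, there are a finite set $\Sigma\subset\Ga$ and Lipschitz functions $p_g\ge0$ on $(\La,d)$, $g\in\Sigma$, with $\sum_gp_g=1$, such that the following hold for all $\xi\in\La$, where $a_g(\xi)=p_g(g\xi)e^{-\psi(\sigma(g,\xi))}$:
\begin{enumerate}
\item $p_g(\xi)>0$ for every generator $g$, that is, whenever $|g|=1$;
\item $\sum_ga_g(\xi)\|Dg(\xi)\|<1/2$;
\item $\sum_gp_g(\xi)\,\ell(\sigma(g,g^{-1}\xi))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $O_g=\{\xi\in\La:d_\Ga(g^{-1}\xi,g^{-1})>\e_0\}$ contains the endpoint of every geodesic ray from $e$ through $g$. So for each $n$ the sets $O_g$ with $|g|=n$ cover $\La$. By \eqref{unif} and \eqref{conf},
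\[
1\le\sum_{|g|=n}\nu(O_g)\le C\sum_{|g|=n}e^{-\psi(\mu(g))},
\]
which proves divergence.

Take a Lipschitz partition of unity subordinate to this cover. By \eqref{unif}, the sum in (2) is at most $C\sum_{|g|=n}e^{-\psi(\mu(g))-c_0n}$, which tends to $0$ by \eqref{conv}. The sum in (3) is at least $\min_{|g|=n}\ell(\mu(g))-C$. So (2) and (3) hold for a large $n$. They survive a small convex combination with the partition which gives all generators the same constant weight, and then (1) holds too.
\end{proof}

For $z\in\fa^*_{\mathbb C}$ and $f\in C(Y)$, put
\[
L_zf(y)=\sum_{g\in\Sigma}a_g(y)e^{-z(\sigma(g,y))}f(g\cdot y).
\]
By \eqref{conf}, $\nu(L_0f)=\nu(f)$.

Fix a finite-dimensional space $\cV$ of smooth functions on $M_\Ga$ which contains the constants and is closed under complex conjugation. Let $\cB$ be the space of Lipschitz functions $f:Y\to\mathbb C$ such that $m\mapsto f(ym)$ belongs to $\cV$ for every $y$. It is a Banach space for $\|f\|=\operatorname{Lip}(f)+\|f\|_\infty$, and $L_z$ is a holomorphic family of operators on it. Every matrix coefficient of $K$ restricts to an element of $\cB$ for some $\cV$. So the union of these spaces is dense in $C(Y)$.

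\begin{proposition}\label{spec}
For $z\in i\fa^*-\{0\}$, the operator $1-L_z$ is invertible on $\cB$. The number $1$ is an isolated, algebraically simple eigenvalue of $L_0$. Its spectral projection is $f\mapsto\nu(f)h$, where $h>0$ and $\nu(h)=1$.
\end{proposition}

\begin{proof}
Let $z\in i\fa^*$ and $f\in\cB$. For nearby $x,x'\in Y$, choose $m\in M$ with $d(x,x'm)=d(x^+,x'^+)$. Then $d(m,e)\le2d(x,x')$, so $m\in M^\circ\subset M_\Ga$. As $\cV$ is finite-dimensional,
\[
|f(x)-f(x')|\le\operatorname{Lip}(f)\,d(x^+,x'^+)+C\|f\|_\infty d(x,x').
\]
Apply this to $x=g\cdot y$ and $x'=g\cdot y'$ for $g\in\Sigma$. By Lemma \ref{pou}(2), if $d(y,y')$ is below a fixed threshold, then
\[
|L_zf(y)-L_zf(y')|\le\big(\tfrac12\operatorname{Lip}(f)+C_z\|f\|_\infty\big)d(y,y').
\]
For the other pairs this holds after increasing $C_z$. Thus $\|L_z^nf\|\le2^{-n}\|f\|+C_{z,n}\|f\|_\infty$ for all $n$. The unit ball of $\cB$ is compact in $C(Y)$, so by Hennion's theorem \cite{Hen93} the essential spectral radius of $L_z$ is at most $1/2$. Hence $1$ is either outside the spectrum or an isolated eigenvalue of finite multiplicity.

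Suppose that $L_zf=f\ne0$. Then $|f|\le L_0|f|$. Both sides have the same integral, so they are equal. By Lemma \ref{pou}(1) the zero set of $f$ is $\Ga$-invariant, and hence empty. Equality in the triangle inequality shows that $u=f/|f|$ satisfies
\[
u(g\cdot y)=e^{z(\sigma(g,y))}u(y)
\]
for the generators, and therefore for all $g\in\Ga$. For $m\in M_\Ga$ the function $u(ym)/u(y)$ is $\Ga$-invariant, so it is a constant $\omega(m)$. This defines a continuous character $\omega$ of $M_\Ga$. By \eqref{fixed}, $\omega(m)=e^{z(\lambda(\ga))}$ for all $\ga\ne e$ and $m\in[m(\ga)]$. Theorem \ref{GR} now shows that the character $e^wm\mapsto e^{-z(w)}\omega(m)$ of $AM_\Ga$ is trivial. So $z=0$, and $u$ is invariant, hence constant.

This proves the first assertion. It also shows that each nonzero fixed vector of $L_0$ is a multiple of a positive function. Thus $\nu$ is injective on $\ker(1-L_0)$. Since $\nu$ vanishes on the image of $1-L_0$, the number $1$ is in the spectrum and has no nontrivial Jordan block. The remaining assertions follow.
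\end{proof}

By perturbation theory \cite[Chapter VII]{Kat}, for $z$ near $0$ the operator $L_z$ has a simple eigenvalue $\tau(z)$ with spectral projection $\Pi_z$. Both are holomorphic, $\tau(0)=1$, and
\begin{equation}\label{resolvent}
(1-L_z)^{-1}=\frac{\Pi_z}{1-\tau(z)}+(\text{holomorphic})\quad\text{where }\tau(z)\ne1.
\end{equation}
For small real $z$, the number $\tau(z)$ is real and $\Pi_zh$ is positive.

\begin{lemma}\label{hess}
The derivative $\partial_\ell\tau(0)$ is negative, and the Hessian of $\tau$ at $0$ is positive definite on $\fa^*$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote integration over $(g,y)\in\Sigma\times Y$ against the probability measure $a_g(y)h(g\cdot y)\,d\nu(y)$. Both $y$ and $g\cdot y$ have law $h\,d\nu$. Fix $\zeta\in\fa^*$, and for small real $t$ put
\[
u_t=\log(\Pi_{t\zeta}h/h),\qquad W_t=-t\zeta(\sigma(g,y))+u_t(g\cdot y)-u_t(y).
\]
Then $W_0=0$, $\mathbb Ee^{W_t}=\tau(t\zeta)$ and $\mathbb EW_t=-t\,\mathbb E\zeta(\sigma)$. So the first two derivatives of $\tau(t\zeta)$ at $0$ are $-\mathbb E\zeta(\sigma)$ and $\mathbb E\dot W_0^2$. For $\zeta=\ell$ the first is negative, by \eqref{conf} and Lemma \ref{pou}(3).

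If the second vanishes, then $\zeta(\sigma(g,y))=\dot u_0(g\cdot y)-\dot u_0(y)$ for all $y$ and all generators $g$, and hence for all $g\in\Ga$. Thus $\zeta(\sigma(\ga^n,\ga^+))=n\zeta(\lambda(\ga))$ is bounded in $n$. So $\zeta$ vanishes on $\cL$, and $\zeta=0$.
\end{proof}

\section{Poincar\'e series and equidistribution of an orbit}\label{sec:poin}

Call $(y,\phi)$ \emph{admissible} if $y\in Y$ and $\phi\ge0$ is a Lipschitz function on $(\overline\Ga,d_\Ga)$ which vanishes near $y^+$. For such a pair and $f\in\cB$, write $\sigma_\ga=\sigma(\ga,y)$ and
\[
\cP_z(f)=\sum_{\ga\in\Ga}\phi(\ga^{-1})e^{-(\psi+z)(\sigma_\ga)}f(\ga\cdot y).
\]
In every nonzero term $\sigma_\ga=\mu(\ga)+O(1)$, by \eqref{unif}. So the series converges absolutely when $\re z$ is positive on $\fa^+-\{0\}$. Fix two admissible pairs $(y_1,\phi_1)$ and $(y_2,\phi_2)$ with $\phi_1+\phi_2=1$. Their series satisfy
\begin{equation}\label{two}
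\cP^1_z(1)+\cP^2_z(1)\asymp\sum_\ga e^{-(\psi+z)(\mu(\ga))}\quad\text{for bounded real }z.
\end{equation}

\subsection*{Continuation of the series}
Let $V=\{\theta\in\fa^*:\theta(\sv)=0\}$, and write $z=s\ell+\theta$ with $s\in\mathbb C$ and $\theta\in V_{\mathbb C}$. By Lemma \ref{hess} and the implicit function theorem, near $0$ the function $1-\tau(z)$ is a nonvanishing holomorphic multiple of $s-\beta(\theta)$. Here $\beta$ is holomorphic and real on $V$, and $\beta(0)=0$.

\begin{proposition}\label{cont}
The function $z\mapsto\cP_z(f)$ continues holomorphically to a neighborhood of each point of $i\fa^*-\{0\}$. Near $0$ it continues as
\begin{equation}\label{pole}
\frac{b(\theta)}{s-\beta(\theta)}+(\text{holomorphic}),
\end{equation}
where $b$ is holomorphic and $b(0)=\nu(f)\lim_{s\to0^+}s\cP_{s\ell}(1)$. This limit is positive for at least one of the pairs $(y_1,\phi_1)$, $(y_2,\phi_2)$.
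\end{proposition}

\begin{proof}
Where the series converges absolutely, the cocycle identity and the substitution $\ga\mapsto g^{-1}\ga$ give
\begin{equation}\label{key}
\cP_z(f-L_zf)=\sum_{\ga\in\Ga}q(\ga)e^{-(\psi+z)(\sigma_\ga)}f(\ga\cdot y)=:\cE_z(f),
\end{equation}
where
\[
q(\ga)=\sum_{g\in\Sigma}p_g(\ga\cdot y)\big(\phi(\ga^{-1})-\phi(\ga^{-1}g)\big).
\]
By \eqref{floyd}, $q(\ga)=O(e^{-c_0|\ga|})$, and $\ga^{-1}$ stays away from $y^+$ when $q(\ga)\ne0$. By \eqref{unif} and \eqref{conv}, $\cE_z$ is therefore a holomorphic family of functionals on $\cB$ for all $z$ with small real part. The required continuation is $\cE_z((1-L_z)^{-1}f)$.

By Proposition \ref{spec} it is holomorphic near $i\fa^*-\{0\}$. By \eqref{resolvent}, near $0$ it equals $B(s,\theta)/(s-\beta(\theta))$, where $B$ is holomorphic and $B(0,0)$ is a constant times $\nu(f)$. Put $b(\theta)=B(\beta(\theta),\theta)$; taking $f=1$ identifies the constant. If it vanished for both pairs, then \eqref{two} would stay bounded for $z=s\ell$ as $s\to0^+$. This contradicts the divergence in Lemma \ref{pou}.
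\end{proof}

\begin{lemma}\label{beta}
We have $\beta(\theta)=Q(\theta)+O(\|\theta\|^3)$, where $Q$ is a positive definite quadratic form on $V$.
\end{lemma}

\begin{proof}
Let $\theta\in V$ be small. The Dirichlet series $s\mapsto\cP_{s\ell+\theta}(1)$ has nonnegative coefficients and converges for $s>C\|\theta\|$. On a disc about $0$ independent of $\theta$, it continues with no singularity other than $\beta(\theta)$. By Landau's theorem its abscissa of convergence, if finite, is a singularity. So the series converges for all $s>\beta(\theta)$. For these $s$, \eqref{two} and Theorem \ref{quint}(2) give $\psi+s\ell+\theta\ge\psi_\Ga$, and evaluation at $\sv$ gives $s\ge0$.

Thus $\beta\ge0$ near $0$ in $V$, and so $d\beta(0)=0$. Differentiating $\tau(\beta(\theta)\ell+\theta)=1$ twice shows that the Hessian of $\beta$ at $0$ is that of $\tau|_V$ divided by $-\partial_\ell\tau(0)$. Now apply Lemma \ref{hess}.
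\end{proof}

\subsection*{Fourier inversion}

\begin{theorem}\label{orbit}
For each $y\in Y$ there is a Radon measure $R_y$ on $\La-\{y^+\}$ such that, for all $F\in C_c(Y\times(\La-\{y^+\})\times\fa)$,
\[
\frac1\NT\sum_{\ga\ne e}F(\ga\cdot y,\ga^-,\sigma(\ga,y)-T\sv)\to\int F(x,\eta,w)e^{\psi(w)}\,d\nu(x)\,dR_y(\eta)\,dw.
\]
Moreover $R_{y_1}(\phi_1)+R_{y_2}(\phi_2)>0$.
\end{theorem}

\begin{proof}
Let $(y,\phi)$ be admissible and $f\in\cB$. Let $\chi(w)=\int_{\fa^*}\hat\chi(\zeta)e^{-i\zeta(w)}d\zeta$ with $\hat\chi\in C_c^\infty(\fa^*)$. We first show that
\begin{equation}\label{band}
T^{\frac{r-1}2}\sum_\ga\phi(\ga^{-1})f(\ga\cdot y)e^{-\psi(\sigma_\ga)}\chi(\sigma_\ga-T\sv)\to2\pi\,b(0)\,\hat\chi(0)\int_Ve^{-Q}.
\end{equation}
The total weight $\phi(\ga^{-1})e^{-\psi(\sigma_\ga)}$ of the terms with $\ell(\sigma_\ga)\le t$ is at most $e\,\cP_{\ell/t}(1)=O(t)$ as $t\to\infty$. As $\chi$ decays rapidly, the sum in \eqref{band} converges absolutely. It is therefore the limit, as $\e\to0^+$, of
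\[
\int_{\fa^*}\hat\chi(\zeta)e^{iT\zeta(\sv)}\cP_{\e\ell+i\zeta}(f)\,d\zeta.
\]

Split $\hat\chi$ by a partition of unity and use Proposition \ref{cont}. Each holomorphic term contributes the Fourier transform at $T\sv$ of a smooth compactly supported function, which is $O(T^{-r})$. There remains the polar term in \eqref{pole}. By Lemma \ref{beta} we may assume that $\re\beta(i\theta)\le-Q(\theta)/2$ whenever $s\ell+\theta\in\supp\hat\chi$. Insert
\[
\frac1{\e+is-\beta(i\theta)}=\int_0^\infty e^{-t(\e+is-\beta(i\theta))}\,dt
\]
and let $\e\to0$. With $k(t,\theta)=\int_\R\hat\chi(s\ell+\theta)e^{-ist}ds$, the polar term contributes
\[
\int_V\int_{-T}^\infty b(i\theta)\,e^{(T+t)\beta(i\theta)}k(t,\theta)\,dt\,d\theta.
\]
The function $k$ has compact support in $\theta$ and decays rapidly in $t$, uniformly in $\theta$. So the range $t<-T/2$ gives $O(T^{-r})$. In the remaining range replace $\theta$ by $\theta/\sqrt T$, which produces the factor $T^{(1-r)/2}$. The new integrand is bounded by $Ce^{-Q(\theta)/4}(1+t^2)^{-1}$ and tends to $b(0)e^{-Q(\theta)}k(t,0)$. Since $\int k(t,0)\,dt=2\pi\hat\chi(0)$, this proves \eqref{band}.

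The limit in \eqref{band} has the form $R_y(\phi)\nu(f)\int\chi$, and the case $f=1$ shows that $R_y(\phi)$ does not depend on $\cV$. It is nonnegative and additive in $\phi$, so it defines a Radon measure on $\overline\Ga-\{y^+\}$. It vanishes when $\phi$ has finite support, so this measure is carried by $\La$. The positivity assertion follows from Proposition \ref{cont}.

Next we enlarge the class of test functions. Our class contains a function $\chi_0>0$: take the convolution of some $|\chi|^2\ne0$ with a Gaussian. It then contains $\chi_0e^{i\zeta}$ for all $\zeta\in\fa^*$. For $f\ge0$, the left side of \eqref{band} is the integral of $\chi$ against a positive measure. L\'evy's continuity theorem, applied to $\chi_0$ times this measure, extends the convergence to all $\chi\in C_c(\fa)$. By linearity and uniform approximation, we may then replace $f\otimes\phi\otimes\chi$ by any function in $C_c(Y\times(\overline\Ga-\{y^+\})\times\fa)$.

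Extend $F$ to such a function and apply this to $Fe^{\psi(w)}$. We obtain the theorem with $\ga^{-1}$ in place of $\ga^-$. In particular, only $O(\NT)$ of the triples lie in any given compact set, and the corresponding $\ga$ tend to infinity with $T$. By uniform continuity, changing the arguments of $F$ by $o(1)$ as $\ga\to\infty$ does not affect the limit. So \eqref{near} finishes the proof.
\end{proof}

We will use this last observation again without comment.

\section{Jordan and Cartan projections in tubes}\label{sec:count}

\begin{theorem}[Joint equidistribution]\label{joint}
There is $\kappa>0$ such that the measure $d\mathsf m=\kappa\,e^{\psi(w)}d\nu(\xi)\,d\nu_\iota(\eta)\,dw$ has the following properties.
\begin{enumerate}
\item For $F\in C_c(\La\times\La\times\fa)$,
\[
\frac1\NT\sum_{\ga\ne e}F(\ga^+,\ga^-,\mu(\ga)-T\sv)\to\int F\,d\mathsf m.
\]
\item For $F\in C_c(\La^{(2)}\times\fa)$ and a continuous class function $\varphi$ on $M$,
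\[
\frac1\NT\sum_{\ga\ne e}F(\ga^+,\ga^-,\lambda(\ga)-T\sv)\varphi(m(\ga))\to\int Fe^{\psi\circ\cG}\,d\mathsf m\int_{M_\Ga}\varphi.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $(y,\phi)$ be one of our two admissible pairs. As $\ga\to\infty$ with $\ga^-\in\supp\phi$, Lemma \ref{geo} and \eqref{near} give
\[
d(\ga^+,\ga y^+)\to0,\qquad\mu(\ga)=\sigma(\ga,y)+\cG(y^+,\ga^-)+o(1).
\]
Apply Theorem \ref{orbit} to the function
\begin{equation}\label{test}
(x,\eta,w)\mapsto\phi(\eta)F(x^+,\eta,w+\cG(y^+,\eta))
\end{equation}
and add the results for the two pairs. The limit in (1) exists and is given by the measure $\nu\otimes R\otimes e^\psi dw$, where $R=\sum_j\phi_je^{-\psi(\cG(y_j^+,\cdot))}R_{y_j}$ is finite and nonzero.

The same argument applies to $\iota\sv$, $\psi\circ\iota$ and $\nu_\iota$. Inversion exchanges $\ga^+$ and $\ga^-$, and $\mu(\ga^{-1})-T\iota\sv=\iota(\mu(\ga)-T\sv)$. So the limit measure also has the form $R'\otimes\nu_\iota\otimes e^\psi dw$. Hence $R=\kappa\nu_\iota$ with $\kappa>0$.

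(2) Let $\ga\to\infty$ with $\ga^-\in\supp\phi$ and with $(\ga^+,\ga^-)$ in a compact subset of $\La^{(2)}$. We claim that
\[
\varphi(m(\ga))=\varphi\big(m_{\ga^-}(y,\ga\cdot y)\big)+o(1).
\]
It suffices to check this along sequences with $\ga_j\cdot y\to x$ and $\ga_j^-\to\eta$. Choose $x_j\to x$ with $x_j^+=\ga_j^+$. The element $x_j^{-1}(\ga_j\cdot x_j)$ lies in $[m(\ga_j)]$ by \eqref{fixed}, and it tends to $m_\eta(y,x)$ by Lemma \ref{geo}(3). This proves the claim.

For every $x\in Y$ and $\eta\in\La-\{x^+,y^+\}$ we have $m_\eta(y,x)\in M_\Ga$. Indeed, Lemma \ref{geo}(3) for a sequence with $\ga_j^{-1}\to\eta$ shows that this element of $M$ carries a point of $Y$ to a point of $Y$. So the average of $x\mapsto\varphi(m_\eta(y,x))$ over a fiber of $Y\to\La$ is $\int_{M_\Ga}\varphi$. Now multiply \eqref{test} by $\varphi(m_\eta(y,x))$. We find that, for $F\in C_c(\La^{(2)}\times\fa)$, inserting $\varphi(m(\ga))$ in (1) multiplies the limit by $\int_{M_\Ga}\varphi$.

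Finally, for $(\ga^+,\ga^-)$ in a compact subset of $\La^{(2)}$, \eqref{fixed} and Lemma \ref{geo}(2) give
\begin{equation}\label{lammu}
\lambda(\ga)=\mu(\ga)-\cG(\ga^+,\ga^-)+o(1).
\end{equation}
Replacing $F$ by $F(\xi,\eta,w-\cG(\xi,\eta))$ proves (2).
\end{proof}

\begin{remark}\label{unique}
The left side of (1) depends only on $\sv$. So the tangent form $\psi$ and the measures $\nu$, $\nu_\iota$ are uniquely determined by $\sv$. This known fact was not used above.
\end{remark}

\subsection*{Proof of Theorem \ref{local}}
The limit \eqref{locC} is a special case of Theorem \ref{joint}(1).

For \eqref{locJ}, use Lemma \ref{proper} to choose $\Phi\ge0$ in $C_c(\La^{(2)}\times\R)$ with $\sum_{g\in\Ga}\Phi\circ g=1$. Put $H(\xi,\eta)=\int\Phi(\xi,\eta,t)\,dt$. Then
\[
\int He^{\psi\circ\cG}\,d\nu\,d\nu_\iota=\mX.
\]
Write $\ga\ne e$ as $\ga_0^k$, where $k\ge1$ and $\ga_0$ generates the centralizer of $\ga$. The element $\ga_0$ translates the line $\{(\ga^+,\ga^-)\}\times\R$ by $\psi(\lambda(\ga_0))$, which is positive by Lemma \ref{proper}. Unfolding gives
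\[
\sum_{\ga'\in[\ga]}H(\ga'^+,\ga'^-)=\sum_{g\in\Ga/\langle\ga_0\rangle}\int_\R\Phi(g(\ga^+,\ga^-,t))\,dt=\psi(\lambda(\ga_0)).
\]
We may assume that $\chi,\varphi\ge0$. Theorem \ref{joint}(2) for $F=H\otimes\chi$ reads
\[
\frac1\NT\sum_{[\ga]\in[\Ga]}\psi(\lambda(\ga_0))\chi(\lambda(\ga)-T\sv)\varphi(m(\ga))\to\kappa\mX\int_\fa\chi e^\psi\int_{M_\Ga}\varphi.
\]
In every nonzero term $\psi(\lambda(\ga_0))=(\delta T+O(1))/k$. So it suffices to show that only $O(Te^{\delta T/2})$ of these terms have $k\ge2$.

Let $D\supset\supp\chi$ be a ball centered at $0$. Each class has a representative whose fixed points are joined by a geodesic through $e$. For this representative $\mu-\lambda=O(1)$, by \eqref{lammu}. Hence, by \eqref{locC}, the number of classes with Jordan projection in $t\sv+D$ is $O(e^{\delta t})$ for all $t\ge0$. In particular $\|\lambda\|$ is bounded away from $0$ on $[\Ga]$. If $\lambda(\ga_0^k)\in T\sv+D$, it follows that $k=O(T)$ and $\lambda(\ga_0)\in(T/k)\sv+D$. Summing over $k\ge2$ gives the bound.\qed

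\subsection*{Proof of Theorem \ref{tubes}}
By approximation from above and below, Theorem \ref{local} holds for $\varphi=1_\Theta$ and for $\chi$ the indicator of a bounded Borel set with null boundary.

Write $\T=Z\cap\fa^+$, where $Z$ is a full cylinder parallel to $\sv$. For an interval $I$, put $Z_I=\{w\in Z:\langle w,\sv\rangle\in I\}$. As $w\to\infty$ in $\T$ we have $\|w\|=\langle w,\sv\rangle+o(1)$. So for any $\e>0$ and large $T$, each count lies between the corresponding counts in $Z_{(-\infty,T-\e]}$ and $Z_{(-\infty,T]}$. It therefore suffices to count in $Z_{(-\infty,T]}$.

For fixed $t>0$, Theorem \ref{local} applies to $Z_{[T-t,T]}=T\sv+Z_{[-t,0]}$. It also bounds the count in $Z_{[n,n+1]}$, $n\ge1$, by $O(e^{\delta n}n^{-p})$. Here $p=(r-1)/2$ for Cartan projections and $p=(r+1)/2$ for Jordan projections. Summing over $n$, the count in $Z_{(-\infty,T-t]}$ is $O(e^{-\delta t}e^{\delta T}T^{-p})$ for $T\ge2t+2$, with a constant independent of $t$. Letting $T\to\infty$ and then $t\to\infty$ proves both asymptotics, with
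\[
c_\T=\kappa\int_{Z_{(-\infty,0]}}e^{\psi(w)}\,dw\in(0,\infty).
\]
This completes the proof.\qed

\section{Application to correlations of spectra}\label{sec:corr}

\subsection*{Proof of Theorem \ref{corr}}
Here $G=\operatorname{Isom}^+(X)$. Following \cite{CO}, consider $\Ga_\rho=\rho(\Ga)<G^d$. With $\fa=\R^d$, we have
\[
\lambda(\rho(\ga))=(\ell_{\rho_i(\ga)})_i,\qquad\mu(\rho(\ga))=(\mathsf d(\rho_i(\ga)o,o))_i.
\]
So $\cL_\rho$ is the limit cone of $\Ga_\rho$. The orbit maps of the $\rho_i$ are quasi-isometric embeddings, so $\Ga_\rho$ is Anosov.

The Lie algebra of the Zariski closure of $\Ga_\rho$ maps onto each simple factor $\mathfrak g$. If it were smaller than $\mathfrak g^d$, then by Goursat's lemma its projection to some pair of factors $i\ne j$ would be the graph of an automorphism of $\mathfrak g$. This automorphism would conjugate $\Ad\rho_i(\ga)$ to $\Ad\rho_j(\ga)$ for all $\ga$. Comparing spectral radii would give $\ell_{\rho_i(\ga)}=\ell_{\rho_j(\ga)}$, contrary to $\inte\cL_\rho\ne\emptyset$. So $\Ga_\rho$ is Zariski dense.

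The group $M$ is connected: it is trivial if $\dim X=2$, and otherwise $K/M$ is a simply connected sphere. Hence the holonomy group of $\Ga_\rho$ is $M^d$. Apply Theorem \ref{local} to the indicators of $D=\prod_i[0,\e_i]$ and $\prod_i\Theta_i$. We obtain both asymptotics, with
\[
\delta_\rho(\sv)=\psi_{\Ga_\rho}(\sv),\qquad c'=\frac{\delta_\rho(\sv)}{\mX},\qquad c=\frac{\kappa}{c'}\int_De^{\psi(w)}\,dw.
\]

The series $\sum_\ga e^{-s\,\mathsf d(\rho_i(\ga)o,o)}$ converges for $s>\delta_{\rho_i(\Ga)}$. By Theorem \ref{quint}(2), each linear form $w\mapsto\delta_{\rho_i(\Ga)}w_i$ therefore dominates $\psi_{\Ga_\rho}$, which is the first inequality. If $\delta_\rho(\sv)=\frac1d\sum_i\delta_{\rho_i(\Ga)}v_i$, then these $d$ distinct forms are all tangent at $\sv$. By Remark \ref{unique} this forces $d=1$.\qed

\begin{thebibliography}{GGKW17}

\bibitem[Bab88]{Bab88} M. Babillot, \emph{Th\'eorie du renouvellement pour des cha\^{\i}nes semi-markoviennes transientes}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988).

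\bibitem[BL98]{BL98} M. Babillot and F. Ledrappier, \emph{Lalley's theorem on periodic orbits of hyperbolic flows}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem[Ben97]{Ben97} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).

\bibitem[BQ16]{BQ16} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[BPS19]{BPS19} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

\bibitem[CO]{CO} M. Chow and H. Oh, \emph{Jordan and Cartan spectra in higher rank with applications to correlations}, arXiv:2308.16329.

\bibitem[CS23]{CS23} M. Chow and P. Sarkar, \emph{Local mixing of one-parameter diagonal flows on Anosov homogeneous spaces}, Int. Math. Res. Not. (2023), arXiv:2105.11377.

\bibitem[CDP90]{CDP90} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

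\bibitem[ELO23]{ELO23} S. Edwards, M. Lee and H. Oh, \emph{Anosov groups: local mixing, counting, and equidistribution}, Geom. Topol. 27 (2023).

\bibitem[ELO26]{ELO26} S. Edwards, M. Lee and H. Oh, \emph{Local limit theorems and counting for transverse subgroups} (also titled \emph{Cartan projections and the geometry of counting in higher rank}), arXiv:2611.20668.

\bibitem[GLW26]{GLW26} Y. Guedes Bonthonneau, T. Lefeuvre and T. Weich, \emph{The spectrum of Anosov representations}, arXiv:2603.24519.

\bibitem[GGKW17]{GGKW17} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).

\bibitem[GR07]{GR07} Y. Guivarc'h and A. Raugi, \emph{Actions of large semigroups and random walks on isometric extensions of boundaries}, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 209--249.

\bibitem[Hen93]{Hen93} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).

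\bibitem[KLP17]{KLP17} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017).

\bibitem[Kat]{Kat} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[KMO]{KMO} D. M. Kim, Y. Minsky and H. Oh, \emph{Tent property of the growth indicator functions and applications}, Geom. Dedicata 218 (2024).

\bibitem[Kna02]{Kna02} A. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem[Lal87]{Lal87} S. Lalley, \emph{Distribution of periodic orbits of symbolic and Axiom A flows}, Adv. in Appl. Math. 8 (1987).

\bibitem[LO]{LO} M. Lee and H. Oh, \emph{Ergodic decompositions of geometric measures on Anosov homogeneous spaces}, arXiv:2010.11337.

\bibitem[Mar04]{Mar04} G. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem[MMO14]{MMO14} G. Margulis, A. Mohammadi and H. Oh, \emph{Closed geodesics and holonomies for Kleinian manifolds}, Geom. Funct. Anal. 24 (2014).

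\bibitem[Qui02a]{Qui02a} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002).

\bibitem[Qui02b]{Qui02b} J.-F. Quint, \emph{Mesures de Patterson--Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002).

\bibitem[Rob03]{Rob03} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[Sam14]{Sam14} A. Sambarino, \emph{Quantitative properties of convex representations}, Comment. Math. Helv. 89 (2014).

\bibitem[SS93]{SS93} R. Schwartz and R. Sharp, \emph{The correlation of length spectra of two hyperbolic surfaces}, Comm. Math. Phys. 153 (1993).

\bibitem[Sul85]{Sul85} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II}, Acta Math. 155 (1985).

\end{thebibliography}

\end{document}
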